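\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\rm d}}
\newcommand{\br}{{\bf r}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\begin{titlepage}
\vspace*{1.5cm}
\begin{center}
{\large\bf EXACT REPULSION EXPONENTS\\[2mm] OF FERMIONS IN A RANDOM MEDIUM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\begin{abstract}
We determine how $N$ non-crossing directed polymers in $1+1$ dimensions avoid
each other in the presence of quenched point disorder. In a bundle of width $R$,
the disorder-averaged joint distribution of their positions lies between two
constant multiples of $R^{-N^2}\prod_{i<j}(r_i-r_j)^2$. We prove this for the
ground state in the Kardar-Parisi-Zhang scaling limit, and for the
finite-temperature stationary state of lines held by a harmonic trap, uniformly
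across the crossover from thermal to strong-disorder scales. The pair
distribution function is therefore of order $r^2/R^3$, and the contact field of
$n$ lines has the exact dimension $x_n=\frac23(n^2-1)$. For two lines, this
gives $x^*=2$ in place of the one-loop value $4/3$.
\end{abstract}
\end{titlepage}

Vortices in a planar superconductor are elastic lines that repel each other and
are pinned by impurities \cite{vortices}. Either effect is well understood by
itself. Without impurities, non-crossing lines are free fermions
\cite{Fisher}, and the joint distribution of their positions
$\br=(r_1<\dots<r_N)$ vanishes as the square of
$\Delta(\br)=\prod_{i<j}(r_j-r_i)$. A single line in a planar random medium has
the roughness exponent $\zeta=2/3$ and the free energy exponent $\omega=1/3$
\cite{KPZ}, and its scaling limit is described by the {\em directed landscape}
\cite{DOV}.

This letter asks how closely the lines approach each other when both effects are
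present. Kinzelbach and L\"assig \cite{KL} treated this question in $1+d'$
dimensions by renormalized perturbation theory. They found a repulsive fixed
point with a pair distribution ${\cal P}(r)\sim r^\theta$ and a contact
probability $\sim R^{-x^*/\zeta}$ in a system of width $R$, where
$x^*=2(1-\omega)+O((1-\omega)^2)$. For $d'=1$, the expansion parameter is $2/3$
and the leading term is $x^*=4/3$. This gives $\theta\approx2$ with the relation
$\theta=x^*/\zeta$ of ref.~\cite{KL}, but $\theta\approx1$ with the relation
$\theta=x^*/\zeta-d'$ of the later review \cite{review}. That review also reports
numerical evidence for the depletion of ${\cal P}$.

Subsequent work on non-crossing lines has dealt with their free energy
\cite{freeenergy}, with the width of a bundle \cite{BGHH}, and with the chance
that non-interacting lines happen to stay apart \cite{DLD,Hammond}. Two results
are closest to ours, and we build on both. Barraquand and Le Doussal \cite{BLD}
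obtained the stationary Boltzmann weights in a given sample and noted that they
take the free-fermion form below the thermal crossover length. Dauvergne and
Zhang \cite{DZ} constructed the $N$-line ground state in the directed landscape
and proved that its lines almost surely do not touch. To our knowledge, the
repulsion exponents in the strong-disorder regime have not been derived exactly.

Here we obtain them for any number of hard-core lines in $d'=1$. The mechanism is
easy to state. The $N$ positions form the diagonal of an ordered $N\times N$
array of coordinates. In a given sample, this array is pinned. Its
disorder-averaged density, however, turns out to be at most of order $R^{-N^2}$
within the bundle, and exactly of that order on a finite fraction of the arrays
with a given diagonal. Squeezing $n$ lines into a short interval squeezes $n^2$
coordinates, and the exponents follow by counting.

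We consider the Hamiltonian
\begin{equation}
{\cal H}=\sum_{i=1}^N\int\D t\left\{\frac12\Big(\frac{\D r_i}{\D t}\Big)^2
-\eta(r_i,t)\right\}+g\sum_{i<j}\int\D t\;\delta(r_i-r_j)
\end{equation}
in the hard-core limit $g\to+\infty$, where $\eta$ is Gaussian white noise of
strength $2\sigma^2$. Transversal distances are measured in units of the thermal
crossover length $(2\sigma^2\beta^3)^{-1}$, so that strong disorder corresponds
to large distances. We study the positions $\br$ at $t=0$.

A {\em filling} is a real array $s=(s_{ij})$, $1\le i,j\le N$, that is
non-decreasing in both indices. Given functions $B_1,\dots,B_N$ of the
transversal coordinate $y$, put
\begin{equation}
h_B(s)=\sum_iB_1(s_{ii})+\sum_{i<j}\big[B_{j-i+1}(s_{ij})-B_{j-i}(s_{ij})\big].
\end{equation}
Two independent families $B$ and $B'$ will represent the half-planes $t<0$ and
$t>0$. With $s^{\sf T}$ the transposed array, they define the distribution
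\begin{equation}
\rho(\br)=\frac{\int\D s\;e^{H(s)}\prod_i\delta(s_{ii}-r_i)}{\int\D s\;e^{H(s)}},
\qquad H(s)=h_B(s)+h_{B'}(s^{\sf T}),
\label{rho}
\end{equation}
where the integrals run over fillings. This covers two situations.

(A) {\em The stationary state at finite temperature.} According to
ref.~\cite{BLD}, the partition sum of $N$ semi-infinite non-crossing lines ending
at $\br$ is distributed, up to a factor independent of $\br$, as the integral of
$e^{h_B(s)}$ over the ordered entries $s_{ij}$, $i<j$, at fixed $s_{ii}=r_i$.
Here the $B_k$ are independent standard Brownian motions. We hold the bundle in
place by a harmonic trap at $t=0$ with Boltzmann factor $\prod_ie^{-U(r_i)}$, and
parametrize its strength as $U(y)=\sqrt2\,R^{-3/2}y^2$. This amounts to
subtracting $U/2$ from every $B_k$ and $B'_k$. Then (\ref{rho}) is the thermal
distribution in a given sample.

(B) {\em The ground state in the scaling limit.} Take the optimal $N$-tuple of
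disjoint paths from $(y,t)=(0,-1)$ to $(0,1)$ in the directed landscape, without
any trap. By ref.~\cite{DZ}, it is almost surely unique, and its positions at
$t=0$ maximize the sum of two independent weights. Each weight has the form
$\max\{h_{\cal A}(s):s_{ii}=r_i\}$, where ${\cal A}_1>{\cal A}_2>\dots$ is a
parabolic Airy line ensemble. We set $B_k(y)=\sqrt{R/2}\,{\cal A}_k(y/R)$, and
likewise for $B'$. In this case $R$ is a regulator: the ground state is recovered
from (\ref{rho}) as the limit of $\br/R$ for $R\to\infty$.

Denote disorder averages by an overbar, and write $f\asymp f'$ if $f/f'$ lies
between two positive constants. We prove below that in both cases, for every
$A\ge1$ and all $R\ge4$,
\begin{equation}
\overline{\rho(\br)}\;\asymp\;R^{-N^2}\Delta(\br)^2
\qquad\mbox{for }\max_i|r_i|\le AR,
\label{main}
\end{equation}
with constants that depend only on $N$ and $A$. Furthermore, let ${\cal P}_n(r)$
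be the averaged probability density of the distance $r_{i+n-1}-r_i$ spanned by
$n\ge2$ consecutive lines, with no restriction on their location. Then
\begin{equation}
{\cal P}_n(r)\;\asymp\;\frac{r^{\,n^2-2}}{R^{\,n^2-1}}
\qquad\mbox{for }0<r\le R,
\label{span}
\end{equation}
with constants that depend only on $N$. The ground state in (B) has densities
that obey (\ref{main}) and (\ref{span}) almost everywhere with $R=1$. By scale
invariance, the same holds with $R=T^{2/3}$ for lines extending from $-T$ to $T$.

To establish these relations, we need fillings of parts of the square as well. A
{\em diagram} $\lambda$ is a set of boxes $b=(i,j)$ that contains, along with any
box, all boxes with smaller or equal indices. A {\em shape}
$S=\lambda\setminus\mu$ is the difference of two diagrams $\mu\subset\lambda$,
and $m$ always denotes its number of boxes. The box $(i,j)$ has the {\em colour}
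$k(b)=N+j-i$. In terms of $W=(B'_N,\dots,B'_1,-B_1,\dots,-B_N)$ and
$D_k=W_k-W_{k+1}$, we have
\begin{equation}
H(s)=\sum_bD_{k(b)}(s_b),
\end{equation}
which defines $H$ for fillings of any shape. The reflection
$W_k(y)\to-W_{2N+1-k}(-y)$, combined with a half turn of the square, exchanges
left and right. We use this symmetry without further comment.

A diagram with row lengths $\lambda_i$ is equivalent to $N$ particles on the
distinct levels $N+1-i+\lambda_i\in\{1,\dots,2N\}$. Adding a box of colour $k$
moves a particle from level $k$ to $k+1$. Let $\chi_s(y)\in\{0,1\}^{2N}$ be the
occupation vector of the diagram $\mu\cup\{b:s_b\le y\}$. Then two fillings of
the same shape satisfy
\begin{equation}
H(s)-H(z)=\int(\chi_s-\chi_z)\cdot\D W .
\label{linear}
\end{equation}
The central quantity is the total weight of the competitors of $z$ within a
distance $\ell$ in the maximum norm,
\begin{equation}
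Y(z,\ell)=\int_{\|s-z\|\le\ell}\D s\;e^{H(s)-H(z)} .
\end{equation}
For the full square, it gives
\begin{equation}
\overline{\rho(\br)}=\int_{z_{ii}=r_i}\prod_{i\ne j}\D z_{ij}\;\;
\overline{Y(z,\infty)^{-1}} .
\label{rhoY}
\end{equation}

We first study $Y$ when $W$ is a standard Brownian motion with a deterministic
drift $v(y)$. The corresponding probabilities and averages are $\Prob_v$ and
$\E_v$, and $|v|$ is the supremum over $y$ and over the components. The
Cameron-Martin formula reads
\begin{equation}
\E_v\big[e^{\int u\cdot\D W}F\big]
=e^{\int(u\cdot v+u\cdot u/2)\,\D y}\;\E_{v+u}[F].
\label{CM}
\end{equation}
Positive constants $c,C,M$ may change from line to line. They depend on $N$ and
on parameters that are fixed in the context, but never on $\ell$, $R$, or the
filling.

Our first estimate holds for {\em every} filling of every shape. For any $K\ge1$,
\begin{equation}
\E_v\,Y(z,\ell)^{-q}\le C\ell^{-m}
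\qquad\mbox{if }\;\ell\ge1,\;\;|v|\le K\ell^{-1/2},\;\;K^{-1}\le q\le K .
\label{upper}
\end{equation}
For $q\le1$, it holds for $0<\ell<1$ as well.

The converse estimate concerns {\em regular} fillings of the square, which are
defined recursively. Constant fillings are regular, and this includes the case
$N=1$. Given a diagonal $r_1<\dots<r_N$, let $[r_j,r_{j+1}]$ be its leftmost
largest gap. Divide the gap into $4j(N-j)+1$ equal parts. Place the $2j(N-j)$
entries that have exactly one index $\le j$ into the even-numbered parts, one in
each, in lexicographic order. Fill the two remaining squares regularly. Each part
has length at least $(r_N-r_1)/(2N^3)$, so the regular fillings with diagonal
$\br$ have volume at least $c\Delta(\br)^2$. On the other hand, all fillings with
this diagonal have volume at most $\Delta(\br)^2$, because $z_{ij}$ lies between
$r_i$ and $r_j$. We will show that
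\begin{equation}
\Prob_0\big(Y(z,\ell)\le M\big)\ge c\,\ell^{-N^2}
\qquad\mbox{for regular $z$ and all }\ell\ge1 .
\label{lower}
\end{equation}

Both estimates rest on the one-sided partition sums
\begin{equation}
Z_S[y,y']=\int_{y\le s_b\le y'}\D s\;
\exp\sum_{b\in S}\big[D_{k(b)}(s_b)-D_{k(b)}(y)\big],\qquad Z_\emptyset=1 .
\end{equation}
These have an exact representation for the constant drift $v_k=ka$ with $a>0$.
{\em For each diagram $\lambda$, there are $|\lambda|$ independent gamma
variables $\gamma_j$, with parameters between $a$ and $2Na$, such that every
$Z_{\lambda\setminus\mu}[0,\infty]$ is a sum of at least one and at most
$2^{|\lambda|}$ products of $|\lambda\setminus\mu|$ distinct factors
$1/\gamma_j$.} Representations of this kind are known \cite{gamma}; we derive the
form that we need.

Let $W(0)=0$, and allow any constant drift with $v_i<v_j$ whenever $i<j$ and the
level $j$ is occupied in $\lambda$. Remove a corner of $\lambda$, of colour $k$
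say, to get a diagram $\tilde\lambda$. Define
\begin{equation}
Q(y)=\int_y^\infty\D y'\,e^{D_k(y')},\qquad
\tilde W_k=W_k-\log Q,\qquad\tilde W_{k+1}=W_{k+1}+\log Q,
\end{equation}
and leave the other components unchanged. By the theorems of Dufresne and of
Matsumoto and Yor \cite{MY}, $\gamma=1/Q(0)$ is a gamma variable with parameter
$v_{k+1}-v_k$. Moreover, $\tilde W-\tilde W(0)$ is a Brownian motion independent
of $\gamma$, with $v_k$ and $v_{k+1}$ interchanged. The new drift satisfies our
condition for $\tilde\lambda$.

For a level $j$ occupied in $\lambda$, define one-particle functions by
$\phi_{jj}=1$, by $\phi_{ij}=0$ for $i>j$, and by
$\phi_{ij}(y)=\int_y^\infty e^{D_i}\phi_{i+1,j}$ for $i<j$. The law of large
numbers gives $\phi_{ij}(y)=e^{-(v_j-v_i)y+o(y)}$ for $i<j$. Let $\tilde\phi$ be
built from $\tilde W$ in the same way. Put $\tilde\jmath=k$ if $j=k+1$, and
$\tilde\jmath=j$ otherwise. Then
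\begin{equation}
\phi_{kj}=Q\,\tilde\phi_{k\tilde\jmath},\qquad
\phi_{k+1,j}=\tilde\phi_{k\tilde\jmath}+Q^{-1}\tilde\phi_{k+1,\tilde\jmath},
\qquad\phi_{ij}=\tilde\phi_{i\tilde\jmath}\quad(i\ne k,k+1).
\label{darboux}
\end{equation}
Indeed, the right-hand sides are correct for $i\ge j$. For $i<j$, they vanish at
infinity and solve $-\phi_{ij}'=e^{D_i}\phi_{i+1,j}$, since
$e^{\tilde D_k}=(1/Q)'$ and $e^{\tilde D_{k\pm1}}=Q\,e^{D_{k\pm1}}$.

By the determinant formula for non-intersecting paths \cite{LGV},
$Z_{\lambda\setminus\mu}[0,\infty]=\det\phi_{ij}(0)$, with $i$ and $j$ running
over the occupied levels of $\mu$ and $\lambda$. The corresponding determinant of
$\tilde\phi(0)$ equals
$\gamma^{\chi_k-\chi_{k+1}-1}\tilde Z_{\tilde\lambda\setminus\mu}$, where $\chi$
is the occupation vector of $\mu$; the prefactor comes from $\tilde W(0)\neq0$.
The row operation (\ref{darboux}) has determinant one, and expanding in the rows
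$k$ and $k+1$ yields
\begin{equation}
Z_{\lambda\setminus\mu}=\gamma^{-1}\tilde Z_{\tilde\lambda\setminus\mu}
+\tilde Z_{\tilde\lambda\setminus\tilde\mu}.
\end{equation}
The first term is absent unless $\mu\subset\tilde\lambda$. The second is absent
unless $\mu$ has a corner of colour $k$, whose removal defines $\tilde\mu$.
Induction on $|\lambda|$ now proves the representation. The sum is not empty
because $Z_{\lambda\setminus\mu}>0$.

A gamma variable with parameter $\alpha$ has
$\E\gamma^p=\Gamma(\alpha+p)/\Gamma(\alpha)$ and
$\Prob(\gamma\ge e^{-h})\ge(1-e^{-\alpha h})/(e\,\Gamma(1+\alpha))$. For
$v_k=ka$, with $a$ and $p>0$ bounded and $h>0$, we conclude that
\begin{gather}
\E_v\,Z_S[0,\infty]^{-p}\le C(a/p)^m,
\label{G1}\\
\Prob_v\Big(\max_{\mu\subset\lambda}Z_{\lambda\setminus\mu}[0,\infty]
\le2^{N^2}e^{h}\Big)\ge c\,\min(1,ah)^{|\lambda|}.
\label{G2}
\end{gather}
For (\ref{G1}), keep a single product. For (\ref{G2}), require
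$\gamma_j\ge e^{-h/N^2}$ for all $j$.

We also need (\ref{G1}) on a finite interval and with an arbitrary small drift:
\begin{equation}
\E_v\,Z_S[0,\ell]^{-p}\le C\big(p\sqrt\ell\big)^{-m}
\qquad\mbox{if }\;\ell\ge1,\;\;|v|\le K\ell^{-1/2},\;\;0<p\le K .
\label{finite}
\end{equation}
To see this, sort the fillings by the set of entries below $y_0=\ell-\frac12$.
This gives
$Z_S[0,y]=\sum_{\mu\subset\nu\subset\lambda}w_\nu\,Z_{\lambda\setminus\nu}[y_0,y]$,
with weights $w_\nu$ that depend only on the increments in $[0,y_0]$. Put
$w=\sum_\nu w_\nu$. For $y=\ell$, the second factors are independent of $w$ and
have bounded negative moments, so $\E_vZ_S[0,\ell]^{-p}\le C\,\E_vw^{-p}$. Now
change the drift to $ka$ with $a=(2K+1)\ell^{-1/2}$, keeping the same noise. The
drift of each $D_k$ decreases by at least $\ell^{-1/2}$. Hence no weight grows,
and those with $\nu\ne\lambda$ acquire a factor of at most $e^{-\sqrt\ell/2}$. By
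(\ref{G2}) with $h=\sqrt\ell/2$, the new $Z_S[0,\infty]$ is at most $2^{N^2}w$ on
an event of probability at least $c$ that is independent of $w$. Thus (\ref{G1})
implies $\E_vw^{-p}\le C(a/p)^m$, which proves (\ref{finite}).

We can now prove (\ref{upper}), by induction on $m$ and for all $K$ at once. If
$s'$ is a filling with entries in $[0,\ell]$, then $z+s'$ is a filling as well.
These $s'$ have volume at least $\ell^m/m!$. Jensen's inequality and
(\ref{linear}) give
\begin{equation}
Y(z,\ell)\ge\frac{\ell^m}{m!}\,e^{\int u\cdot\D W},
\label{jensen}
\end{equation}
where $u$ is deterministic, $|u|\le1$, and the support of $u$ has measure at most
$m\ell$. This settles all cases with $\ell\le8m$. Let therefore $\ell>8m$, and
let $d=\max z_b-\min z_b$.

If $d\ge\ell/4$, the entries of $z$ leave a gap of length at least $2\ell'$,
where $\ell'=\ell/(8m)$. The gap divides $S$ into two smaller shapes, and
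$Y(z,\ell')$ is the product of the corresponding two quantities. These depend on
the increments of $W$ on opposite sides of the middle of the gap and are
independent. Since $Y(z,\ell)\ge Y(z,\ell')$, the induction hypothesis applies.

If $d<\ell/4$, put $\ell_0=\max(d,1)$. By the cases already treated,
(\ref{upper}) holds for $z$ on the scale $\ell_0$. Let $y_-=\min z_b-\ell_0$ and
$y_+=\max z_b+\ell_0$. The fillings with all entries in $[y_+,y_++\ell/2]$
contribute $e^{\Lambda_+}Z_+$ to $Y(z,\ell)$. Here $Z_+=Z_S[y_+,y_++\ell/2]$, and
$\Lambda_+$ is the difference (\ref{linear}) for the constant filling $s_b=y_+$.
With the mirror term on the left and $\epsilon=1/(4\sqrt{\ell_0})$,
\begin{equation}
Y(z,\ell)\ge Y(z,\ell_0)^{1-2\epsilon}\,e^{\epsilon(\Lambda_++\Lambda_-)}\;
Z_+^{\,\epsilon}\;Z_-^{\,\epsilon},
\label{split}
\end{equation}
because a weighted geometric mean of three lower bounds is a lower bound. The
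factors $Z_\pm$ are independent of each other and of the rest. By (\ref{finite}),
$\E_vZ_\pm^{-q\epsilon}\le C(\ell_0/\ell)^{m/2}$. By (\ref{CM}), the factor
$e^{-q\epsilon(\Lambda_++\Lambda_-)}$ produces only a bounded constant and an
extra drift of at most $K\ell_0^{-1/2}$. Therefore
$\E_vY(z,\ell)^{-q}\le C\ell_0^{-m}(\ell_0/\ell)^m$, and (\ref{upper}) is proved.

The lower bound uses the upper bound twice. In what follows, $S$ is the full
square, $m=N^2$, and $\ell\ge1$. First, {\em small drifts can be removed}. Let an
event $E\subset\{Y(z,\ell)\le M\}$ depend only on the increments in a set of
measure at most $K\ell$, and let $|v|\le K\ell^{-1/2}$. We may take $v=0$ outside
this set. Then (\ref{CM}), the Schwarz inequality and (\ref{upper}) give
\begin{equation}
\Prob_v(E)^2\le C\,\Prob_0(E)\,\Prob_{2v}(E)\le C\ell^{-m}\,\Prob_0(E).
\label{remove}
\end{equation}
Thus if $\Prob_v(E)$ is at least of order $\ell^{-m}$, so is $\Prob_0(E)$.

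Second, {\em distant competitors can be suppressed}. Suppose that
$E=\{Y(z,\ell)\le M\}$ has $\Prob_0(E)\ge c\ell^{-m}$. Let $J=[y_-,y_+]$ have
length at most $K\ell$ and contain all intervals $[z_b-\ell,z_b+\ell]$. Write
$\osc W$ for the largest modulus of an increment of any $W_k$ in $J$. We claim
that for every $G>0$, there are $K'$ and $c'$ such that with
$\Prob_0$-probability at least $c'\ell^{-m}$,
\begin{equation}
\begin{gathered}
Y(z,\ell)\le M,\qquad\osc W\le K'\sqrt\ell,\\
H(s)-H(z)\le-G\sqrt\ell\quad\mbox{for all fillings $s$ in $J$ with }
\|s-z\|\ge\ell .
\end{gathered}
\label{pin}
\end{equation}

To prove the claim, let $W^E$ be the mean of $W$ conditioned on $E$. For any
increment $\Lambda$ of a component in $J$, (\ref{CM}) and (\ref{upper}) give
$\E_0[e^{\pm\Lambda/\sqrt\ell}\,|\,E]\le C$. By Jensen's inequality,
$\osc W^E\le C\sqrt\ell$. The set $E$ is convex, since $Y$ is a convex functional
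of $W$. Harg\'e's inequality \cite{Harge} therefore yields
$\E_0[\osc(W-W^E)\,|\,E]\le\E_0\osc W\le C\sqrt\ell$. Hence, for some constant
$K_0$, at least half of the probability of $E$ is carried by paths with
$\osc W\le K_0\sqrt\ell$. These paths satisfy $H(s)-H(z)\le2mK_0\sqrt\ell$ for
all $s$ in $J$.

Now add to them the drift $\kappa\ell^{-1/2}\chi_z$ on $J$. Both $\chi_s$ and
$\chi_z$ contain $N$ ones, so $(\chi_s-\chi_z)\cdot\chi_z\le-1$ wherever they
differ. They differ on a set of measure at least $\|s-z\|$. By (\ref{linear}),
the drift lowers $H(s)-H(z)$ by at least $\kappa\|s-z\|/\sqrt\ell$. With
$\kappa=G+2mK_0$, the shifted paths satisfy (\ref{pin}), and (\ref{remove})
removes the drift. This proves the claim.

The event (\ref{pin}) also controls the competitors that leave $J$. Let
$Z_+^*\ge1$ be the maximum of $Z_{S\setminus\nu}[y_+,\infty]$ over all diagrams
$\nu$, and let $Z_-^*$ be its mirror image at $y_-$. If $\|s-z\|>\ell$, move each
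entry of $s$ outside $J$ to the nearest endpoint of $J$. The result is a filling
to which the second line of (\ref{pin}) applies. Summing over the possible sets
of entries to the left and to the right of $J$, we obtain
\begin{equation}
Y(z,\infty)\le M+C\ell^m\,e^{-G\sqrt\ell}\,Z_-^*Z_+^* .
\label{glue}
\end{equation}

Eq.~(\ref{lower}) now follows by induction on $N$. Let $z$ be regular, and put
$\ell_0=\max(1,(z_{NN}-z_{11})/(4N^3))$. For $\ell=1$, the statement only
requires a bound on the increments of $W$ within distance $1$ of the entries. For
$1<\ell\le\ell_0$, the construction of regular fillings makes $Y(z,\ell)$ a
product of independent factors. These belong to two smaller regular squares and
to single boxes, so the induction hypothesis applies. For $\ell>\ell_0$, impose
(\ref{pin}) on the scale $\ell_0$, with $J=[z_{11}-\ell_0,z_{NN}+\ell_0]$ and
$G=3$. Choose the drift $v_k=k\ell^{-1/2}$ to the right of $J$, its negative to
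the left, and zero inside. By (\ref{G2}) with $h=\sqrt{\ell_0}$ and by
independence, the right-hand side of (\ref{glue}) on the scale $\ell_0$ is
bounded by a constant with $\Prob_v$-probability at least
\begin{equation}
c\,\ell_0^{-m}\,(\ell_0/\ell)^{m/2}\,(\ell_0/\ell)^{m/2}=c\,\ell^{-m}.
\end{equation}
Since $Y(z,\ell)\le Y(z,\infty)$, an application of (\ref{remove}) completes the
induction.

It remains to pass from Brownian motion to the actual laws (A) and (B), which we
denote by $\Prob$. We use three known properties of the Airy line ensemble. The
curves ${\cal A}_k(\xi)+\xi^2$ are jointly stationary \cite{CH}. Given everything
else, the top $N$ curves on an interval are independent Brownian bridges of
variance $2$, conditioned to avoid each other and ${\cal A}_{N+1}$ \cite{CH}.
Finally, the increments of the top $k$ curves on a fixed interval $[0,K]$ have a
{\em bounded} density with respect to independent Brownian motions of variance
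$2$ \cite{Dauvergne}. The first and the last property lead to the following
comparison, which is immediate in case (A). On an interval of length at most $KR$
containing a point $y$, the law of the increments satisfies
\begin{equation}
\Prob\le C\,\Prob_v ,
\label{dominate}
\end{equation}
where $v$ gives all $B_k$ and $B'_k$ one common drift $-U'(y)/2+O(R^{-1/2})$.
Among the $D_k$, only $D_N$ feels this drift.

Let $z$ be a filling of a shape that contains a diagonal box. Let this box have
the entry $y=\xi R$, and let $\max z_b-\min z_b\le KR$. Then
\begin{equation}
\overline{Y(z,2R)^{-1}}\le C\,R^{-m}\,e^{-|\xi|}.
\label{decay}
\end{equation}
By (\ref{dominate}), it suffices to show this for $\E_v$. Translate $z$ by $-R$
if $\xi\ge0$ and by $R$ otherwise, and apply (\ref{jensen}) on the scale $1$ to
the translate. This gives $Y(z,2R)\ge e^\Lambda/m!$ with
$\Lambda=\int u\cdot\D W$, where $|u|\le1$ and $u$ is supported on a set of
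measure at most $CR$. Each diagonal entry has moved by at least $3R/4$ down the
slope $|U'(y)|=2\sqrt2\,|\xi|R^{-1/2}$, so $\E_v\Lambda\ge(2|\xi|-C)\sqrt R$. Put
$\ell=R/(1+|\xi|)^2$ and $\epsilon=R^{-1/2}\le\frac12$. As in (\ref{split}), we
have $Y(z,2R)\ge c\,Y(z,\ell)^{1-\epsilon}e^{\epsilon\Lambda}$. Since
$|v-\epsilon u|\le C\ell^{-1/2}$, eqns.~(\ref{CM}) and (\ref{upper}) bound the
average by $Ce^{-2|\xi|}\ell^{-m}$. This implies (\ref{decay}).

Inserting (\ref{decay}) into (\ref{rhoY}) proves the upper bound in (\ref{main}).
For the upper bound in (\ref{span}), cut the entries of a filling into clusters
at all gaps longer than $2R$. Suppose that $r_{i+n-1}-r_i=r\le R$. Then the $n^2$
entries with both indices between $i$ and $i+n-1$ lie in $[r_i,r_i+r]$ and belong
to one cluster. This cluster fills a shape $S$ and extends over at most $2N^2R$.
Given the entries outside $S$, its conditional thermal density is at most
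$Y(z,2R)^{-1}$, because all of the competitors counted there are compatible with
those entries. We average with (\ref{decay}), integrate, and sum over the
finitely many shapes. The integral over $r_i$ gives $CR$, the $n^2-2$ other
entries of the small square give at most $r^{n^2-2}$, and the remaining entries
of $S$ give $CR^{m-n^2}$. Together with $R^{-m}$, this is the desired bound.

For the lower bounds, let $A_1=A+1$ and $J=[-A_1R,A_1R]$. We show next that there
is a constant $G_1$ with the following property. For every $K'$, and every event
$E$ of the increments in $J$ on which $\osc W\le K'\sqrt R$,
\begin{equation}
\Prob\big(E,\;Z_\pm^*\le e^{G_1\sqrt R}\big)\ge c(K')\,\Prob_0(E).
\label{minorize}
\end{equation}
The rescaled curves $\hat B_k(\xi)=R^{-1/2}B_k(R\xi)$ have a law independent of
$R$. Let $\Omega$ be the event that
$|\hat B_k(\xi)+\xi^2/\sqrt2|\le C(1+|\xi|)$ for all $\xi$ and all curves of both
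families, including $k=N+1$ in case (B). For large $C$, it has probability at
least $\frac12$. In case (B), this follows from the ergodic theorem, since the
oscillations of the stationary curves on unit intervals have finite mean. Any
non-empty shape occurring in $Z_+^*$ contains the box $(N,N)$, whose entry
$\xi R$ is the largest. On $\Omega$, the integrand is therefore at most
$e^{\sqrt R\,(C-\xi^2)}$. Hence $Z_\pm^*\le e^{G_1\sqrt R}$ for a suitable $G_1$.

In case (A), $Z_\pm^*$ is independent of the increments in $J$. The
Cameron-Martin density of the trap on $J$ is bounded below on $E$, as an
integration by parts shows. This proves (\ref{minorize}).

In case (B), condition on everything except the $2N$ curves on $|\xi|<A_1+1$, and
assume that these data are compatible with $\Omega$. Let $\mathbb B$ be the law
of free bridges and $I$ the event of non-intersection. The conditional law is
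then $\mathbb B(\,\cdot\,|\,I)$. Let $f$ denote the pieces of the curves on
$A_1\le|\xi|\le A_1+1$, and let $\Omega'$ be the set of those $f$ that are
compatible with $I$ and $\Omega$. We lift each piece by a linear function that
vanishes at $|\xi|=A_1+1$. The lift of $\hat B_k$ is $(N+1-k)L$ at $-A_1$, and
$l_k=(N+1-k)L+\tau_k$ at $A_1$, where $|\tau_k|\le L/4$. The second family is
lifted in the same way, with $l'_k$ and $\tau'_k$. For a large constant $L$, any
$f\in\Omega'$ lifted in this way and completed by increments in $E$ belongs
to~$I$.

The lift does not increase $Z_\pm^*$. To see this for $Z^*_+$, note that a box
with entry $\xi R$ changes the exponent by $\sqrt R\,\min(\xi-A_1,1)$ times a
coefficient. The coefficient is $-(l_1+l'_1)$ for the colour $N$, while it is
$l_k-l_{k+1}>0$ for the colour $N+k$ and $l'_k-l'_{k+1}>0$ for the colour $N-k$.
Group the boxes of the shape by the value of $\max(i,j)$. Each non-empty group
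contains a diagonal box, which has the largest entry of the group. Its other
boxes have distinct colours, so their coefficients add up to less than
$l_1+l'_1$. The total change is therefore not positive.

Let $e(f)$ be the vector of the differences between the values of $f$ at $A_1$
and at $-A_1$. It is bounded on $\Omega'$. The Cameron-Martin density of the lift
involves only the values at $|\xi|=A_1$ and $A_1+1$, and it is bounded below on
$\Omega'$. Thus
\begin{equation}
\mathbb B\big(E,\;I,\;Z_\pm^*\le e^{G_1\sqrt R}\big)\ge
c\int_{\Omega'}\D\mathbb B(f)\;\Prob_0\big(E\,\big|\,e(f)+\tau\big),
\end{equation}
where the last probability is conditioned on the rescaled total increments across
$J$. We average over $\tau$. For large $L$, the vector $e(f)+\tau$ sweeps out all
total increments compatible with $E$. As their Gaussian density is bounded, the
average is at least $c\,\Prob_0(E)\,\mathbb B(\Omega')$. Finally,
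$\mathbb B(\Omega')/\mathbb B(I)$ is at least the conditional probability of
$\Omega$. Averaging over the conditioning data proves (\ref{minorize}).

Now let $z$ be regular, with its diagonal in $[-AR,AR]$. By (\ref{lower}), we may
take for $E$ the event (\ref{pin}) with $\ell=R$ and $G=2G_1+1$. Then
(\ref{glue}) and (\ref{minorize}) give
\begin{equation}
\Prob\big(Y(z,\infty)\le C\big)\ge c\,R^{-N^2}.
\label{rare}
\end{equation}
Integrating over the regular fillings in (\ref{rhoY}) yields the lower bound in
(\ref{main}). The lower bound in (\ref{span}) follows by integrating (\ref{main})
over configurations in which the other $N-n$ lines keep distances of order $R$
from the group and from each other.

To reach the ground state in case (B), observe that $H(Rs)/\sqrt R$ is a
continuous function of $s$ that does not depend on $R$ and decreases
quadratically at infinity. Its maximizer is almost surely unique \cite{unique}.
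By Laplace's method, the averaged law of $\br/R$ converges to that of the ground
state positions. Upper and lower bounds on densities are preserved in this limit,
and the proof is complete.

We may now compare with the renormalization group. For $n=2$, eq.~(\ref{span})
reads ${\cal P}(r)\asymp r^2/R^3$, both below and above the thermal crossover
length. More generally, $n$ lines are found within a fixed microscopic distance
with a probability of order $R^{-(n^2-1)}$. Writing this as $R^{-x_n/\zeta}$, we
obtain
\begin{equation}
\theta=2,\qquad x^*=x_2=2,\qquad x_n=\tfrac23\,(n^2-1).
\end{equation}
The contact probability of two lines thus decays as $R^{-3}$, whereas the
one-loop result is $R^{-2}$. The exact exponents satisfy the relation
$\theta=x^*/\zeta-d'$ of ref.~\cite{review}. The estimate $\theta\approx2$ of
ref.~\cite{KL} agrees with the exact value only because the absence of the term
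$-d'$ there compensates for the error of the one-loop approximation.

Although (\ref{main}) has the free-fermion form, it arises in a different way.
Consider in case (A) the contact density
$\Psi_N=\lim_{\br\to0}\rho(\br)/\Delta(\br)^2$. The fillings with diagonal $\br$
are pairs of Gelfand-Tsetlin patterns and have the volume
$\Delta(\br)^2/\prod_{k<N}k!^2$. Hence $\Psi_N$ is a constant multiple of
$Y(0,\infty)^{-1}$. Eqns.~(\ref{upper}), (\ref{dominate}) and (\ref{rare}) then
give
\begin{equation}
\overline{\Psi_N^{\,q}}\asymp R^{-N^2}\qquad\mbox{for every fixed }q>0,
\end{equation}
while a pure bundle of width $R$ has $\Psi_N^{\,q}\sim R^{-qN^2}$. In the random
medium, all moments are governed by a fraction of order $R^{-N^2}$ of the
samples, in which the contact density is of order one. A similar dominance of
rare samples is known for the non-crossing probability of independent lines
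\cite{DLD}.

In summary, we have proved that hard-core lines in a planar random medium repel
each other, on average, with a squared Vandermonde factor on all scales up to the
width of the bundle. This fixes the dimensions of the contact fields for any
number of lines, without replicas and without an expansion in $1-\omega$. We have
not determined the amplitudes. The proof is also confined to $d'=1$ and
$g=\infty$. If any finite repulsion flows to the hard-core fixed point, as the
renormalization group suggests \cite{KL,review}, the same exponents govern all
$g>0$; this remains to be shown. Since the one-loop value of $x^*$ is too small
by a third in $d'=1$, the corresponding estimate for flux lines in $d'=2$ should
be tested by non-perturbative methods.

\newpage
\begin{thebibliography}{99}
\footnotesize

\bibitem{vortices}
G. Blatter et al., Rev. Mod. Phys. 66 (1994), 1125;
C.A. Bolle et al., Nature 399 (1999), 43.

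\bibitem{Fisher}
M.E. Fisher, J. Stat. Phys. 34 (1984), 667.

\bibitem{KPZ}
D.A. Huse, C.L. Henley, and D.S. Fisher, Phys. Rev. Lett. 55 (1985), 2924;
M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. 56 (1986), 889.

\bibitem{DOV}
D. Dauvergne, J. Ortmann, and B. Vir\'ag, Acta Math. 229 (2022), 201.

\bibitem{KL}
H. Kinzelbach and M. L\"assig, Fermions in a random medium, cond-mat/9411126.

\bibitem{review}
M. L\"assig, J. Phys.: Condens. Matter 10 (1998), 9905, cond-mat/9806330,
Sec.~3.5.

\bibitem{freeenergy}
M. Kardar, Nucl. Phys. B290 (1987), 582, is the starting point. See further
T. Emig and M. Kardar, Nucl. Phys. B604 (2001), 479;
S. Mu, A.A. Saberi, and M. Kardar, arXiv:2608.03730;
A. De Luca and P. Le Doussal, arXiv:2611.23981.

\bibitem{BGHH}
R. Basu, S. Ganguly, A. Hammond, and M. Hegde, Commun. Math. Phys. 393 (2022),
1241.

\bibitem{DLD}
A. De Luca and P. Le Doussal, Phys. Rev. E 92 (2015), 040102, and 93 (2016),
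032118.

\bibitem{Hammond}
A. Hammond, Proc. London Math. Soc. 120 (2020), 370. The exponent $(n^2-1)/2$ in
that work bounds the probability of $n$ disjoint paths with nearby endpoints,
each of which is optimal {\em by itself}. Here we study the interior of a jointly
optimal $N$-tuple.

\bibitem{BLD}
G. Barraquand and P. Le Doussal, J. Phys. A 56 (2023), 045001, arXiv:2205.08023.
The stationary weights are derived there by a continuum limit of the log-gamma
polymer, and we take them as the definition of case (A). See also N. O'Connell
and J. Warren, Commun. Math. Phys. 341 (2016), 1.

\bibitem{DZ}
D. Dauvergne and L. Zhang, Disjoint optimizers and the directed landscape, Mem.
Amer. Math. Soc. (2024), arXiv:2102.00954, Theorems 1.3--1.7 and Sec.~5. The
weight is written there as a last passage value across the top $N$ Airy lines.
Our $s_{ij}$, $i<j$, is the point where the $j$-th path jumps from line $j-i+1$
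to line $j-i$.

\bibitem{gamma}
Iterating the Matsumoto-Yor transformation to produce independent gamma variables
goes back to N. O'Connell and M. Yor, Stoch. Proc. Appl. 96 (2001), 285, and, for
general Lie groups, to R. Chhaibi, arXiv:1302.0902 and arXiv:1404.7029. The sum
obtained here is a random analogue of Naruse's hook formula; see A.H. Morales,
I. Pak, and G. Panova, J. Combin. Theory A 154 (2018), 350.

\bibitem{MY}
D. Dufresne, Scand. Actuar. J. (1990), 39; H. Matsumoto and M. Yor, Osaka J.
Math. 38 (2001), 383. Let $D$ be a Brownian motion started at $0$, with variance
$2$ and drift $-\alpha<0$, and let $Q(y)=\int_y^\infty e^D$. Then $1/Q(0)$ has
the density $\gamma^{\alpha-1}e^{-\gamma}/\Gamma(\alpha)$, and $D-2\log(Q/Q(0))$
is a Brownian motion with variance $2$ and drift $+\alpha$, independent of
$Q(0)$. In our application, $W_k+W_{k+1}$ is independent of $D_k$ and is left
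unchanged.

\bibitem{LGV}
S. Karlin and J. McGregor, Pacific J. Math. 9 (1959), 1141;
I. Gessel and G. Viennot, Adv. Math. 58 (1985), 300.

\bibitem{Harge}
G. Harg\'e, Probab. Theory Relat. Fields 130 (2004), 415. If $X$ is a centered
Gaussian vector and $X'$ has a log-concave density with respect to the law of
$X$, then $\E F(X'-\E X')\le\E F(X)$ for every convex $F$. We apply this to the
increments of $W$ on a finite grid and then refine the grid. The conditional
probability of a convex set given these increments is log-concave, because
Gaussian measures are log-concave; see C. Borell, Ark. Mat. 12 (1974), 239.

\bibitem{CH}
M. Pr\"ahofer and H. Spohn, J. Stat. Phys. 108 (2002), 1071;
I. Corwin and A. Hammond, Invent. Math. 195 (2014), 441.

\bibitem{Dauvergne}
D. Dauvergne, Wiener densities for the Airy line ensemble, Proc. London Math.
Soc. (2024), arXiv:2302.00097, Corollary 1.2.

\bibitem{unique}
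By (\ref{dominate}), it suffices to check this on compact sets for Brownian $W$.
A continuous Gaussian process whose increments between distinct points have
nonzero variance attains its maximum at a single point almost surely; see J. Kim
and D. Pollard, Ann. Statist. 18 (1990), 191, Lemma 2.6. By (\ref{linear}), the
variance of $H(s)-H(z)$ is positive for $s\ne z$.

\end{thebibliography}
\end{document}
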